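\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator*{\osc}{osc}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rmk}[teo]{Remark}

\title{Global BV solutions for a system of conservation laws with hysteresis: the case of elastic--plastic flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equations of plane longitudinal motion of an elastic--plastic solid: the conservation laws of mass, momentum and energy, with a nonlinear equation of state, coupled to a rate-independent flow rule. We prove that initial data of small total variation give rise to a global entropy solution. No viscosity and no convexity of the equation of state are assumed. The smallness threshold is independent of the yield stress, so the solutions may contain elastic and plastic shocks and run through complete hysteresis loops. The flow rule holds exactly, also across shocks.

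Glimm's interaction estimate is false for this system, because weak waves interact at first order. We replace it by two triangle inequalities, in which moving waves exchange variation with standing jumps of the memory.
\end{abstract}

\section*{Introduction}

In \cite{BM1,BM2}, Bagagiolo and Moreti construct $BV$ solutions of the scalar equation $u_t+w_t+u_x=0$, where $w$ is the output of a Play or Preisach operator with input $u$. Here we carry their treatment of the memory over to the system
\begin{equation}\label{eq:sys}
\begin{cases}
\tau_t-v_x=0,\qquad v_t+P_x=0,\qquad \left(e+\tfrac12v^2\right)_t+(Pv)_x=0,\\
|y|\le Y,\qquad y\,w_t=Y|w_t|=\chi_t,
\end{cases}
\end{equation}
for $x\in\R$, $t>0$. It describes plane longitudinal waves in an elastic--plastic solid, in the Lagrangian mass coordinate. The unknowns are the velocity $v$ and the state $Z=(\tau,e,w,\chi)$, made of specific volume, internal energy, plastic strain and plastic work. The compressive stress $P=P(Z)$, the yield function $y=y(Z)$ and the yield stress $Y>0$ are given. The second line, the flow rule, says that $w$ is the output of a Play operator.

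System \eqref{eq:sys} contains the model of Wilkins \cite{Wi}, the standard one in impact computations, and its variants with hardening. Shocks and Riemann problems for such materials have been studied for decades, see \cite{GeL,TP,GaL}. For the Cauchy problem, however, we know of no global existence theorem, even for small data. The monotonicity methods of plasticity need a linear elastic law, whereas the theorem of Glimm \cite{Gl} needs a smooth flux without memory.

Our main result, Theorem \ref{teo:main}, is the analogue of Glimm's theorem for \eqref{eq:sys}. Besides smoothness and the signs in the flow rule, it assumes only that the plastic sound speed is positive and smaller than the elastic one. The bound on the data does not depend on $Y$. This matters because metals yield at very small strains, so that weak shocks often exceed the elastic limit many times.

The idea we take from \cite{BM2} is to treat the memory as a further unknown. Each side of a Riemann problem then undergoes a monotone input, and the remaining difference of memory forms a standing jump. If this jump is measured by the right distance, it exchanges variation with the moving waves without creating any \cite[Lemma 4.2, Proposition 4.3]{BM2}. For \eqref{eq:sys} this programme meets three obstacles.
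\begin{enumerate}[i)]
\item Waves travel in both directions. Two waves of strengths $\alpha,\beta$ can leave a standing jump of order $\min(|\alpha|,|\beta|)$, rather than $|\alpha\beta|$, and a standing jump can reflect a fixed fraction of a weak wave. We show that there is exactly one weight for the standing jump which balances both effects.
\item Shocks split and merge again, and the elastic and plastic branches may have different convexity. We control this by subtracting from the Glimm functional a quantity which plays the role of the entropy production.
\item Convergence in $L^1$ does not preserve the flow rule, since an overshoot of vanishing duration leaves a permanent plastic strain. We exclude such overshoots by a maximum principle.
\end{enumerate}
Because of i), the number of fronts is hard to control, and we use random choice in place of the wave-front tracking of \cite{BM1,BM2}. We do not address uniqueness, large data or shear waves.

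Dynamic plasticity with a linear elastic law is well understood, for large data and in any dimension, see \cite{DL,DLS,BaM}, and \cite{NR} for a one-dimensional model with isotropic hardening. For wave equations with Preisach hysteresis, Krej\v{c}\'{\i} \cite{Kr} obtains global regular solutions when the loops are convex, an assumption which prevents shocks. Visintin \cite{Vi} obtains weak solutions of $(u+\mathcal F(u))_{tt}+Au=f$ from the dissipation of the hysteresis term $\mathcal F$. These results do not cover a nonlinear reversible response coupled with the energy equation. For scalar laws with a convex flux and Play hysteresis, well-posedness was proved by Goatin and Moreti \cite{GM}.

From the theory without memory we use Glimm's scheme and transversal potential \cite{Gl}, and the counting of waves that cross a curve, due to Glimm and Lax \cite{GlL}. Glimm's theorem without genuine nonlinearity goes back to Liu \cite{Liu}. The construction of waves by envelopes, and the measurement of their interaction by an area, follow Bianchini and Bressan \cite{BB,Bi}.

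Section \ref{S1} collects what we need about the Play operator, and Section \ref{S2} gives the hypotheses and the notion of solution. The Riemann problem is solved in Section \ref{S3} and the interaction estimates are proved in Section \ref{S4}. Section \ref{S5} contains the existence theorem, whose proof is completed in Section \ref{S6} by the passage to the limit in the flow rule. Appendix \ref{A} deals with waves in a gas with a general pressure law.

\numberwithin{equation}{section}

\section{The Play operator and the flow rule}\label{S1}

Let $\Pi$ be the projection of $\R$ onto $[-Y,Y]$. For $y\in[-Y,Y]$ and $\alpha\in\R$ set
\[
\xi(\alpha,y):=\Pi(y+\alpha)-y,\qquad \zeta(\alpha,y):=\alpha-\xi(\alpha,y).
\]
When the input $y+w$ of the Play operator changes monotonically by $\alpha$, the output $w$ changes by $\zeta$, and $y$ changes by $\xi$. Both $\xi$ and $\zeta$ lie between $0$ and $\alpha$, and they are Lipschitz in $(\alpha,y)$ uniformly in $Y$.

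As in \cite{BM1,BM2}, for discontinuous inputs we write the hysteresis relation by means of measures and right-continuous representatives.

\begin{defi}\label{def:flow}
Right-continuous functions $y,w,\chi:[0,\infty)\to\R$ of locally bounded variation satisfy the \emph{flow rule} if $|y|\le Y$ and
\begin{equation}\label{eq:flow}
y\,dw=Y|dw|=d\chi\qquad\text{as measures on }(0,\infty).
\end{equation}
\end{defi}

At a jump, \eqref{eq:flow} gives the same result as a monotone transition of the input. The next lemma compares two consecutive monotone transitions with a single one.

\begin{lem}\label{lem:play}
Let $|y|\le Y$ and $k:=\Pi(\Pi(y+\beta)+\alpha)-\Pi(y+\beta+\alpha)$. Then
\[
k\alpha\ge0,\qquad k\beta\le0,\qquad |k|\le|\zeta(\beta,y)|.
\]
\end{lem}
\begin{proof}
With $u=y+\beta+\alpha$ we have $k=\Pi(u-\zeta(\beta,y))-\Pi(u)$, which gives the last two inequalities. For the first one let $\alpha\ge0$, the other case being symmetric. If $y+\beta\le Y$, then $\zeta(\beta,y)\le0$ and $k\ge0$. Otherwise both terms of $k$ equal $Y$.
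\end{proof}

\section{Hypotheses and weak formulation}\label{S2}

Let $P$ and $y$ be smooth near a point $\bar Z\in\R^4$. Consider the vector fields
\[
X:=\partial_\tau-P\,\partial_e,\qquad W:=\partial_w+y\,\partial_\chi .
\]
In a smooth solution, a material point moves along $X$ while it is elastic, and along $X-(Xy/Wy)W$ while it is plastic. The corresponding sound speeds are given by
\[
c_e^2:=-XP,\qquad c_p^2:=c_e^2+\frac{(WP)(Xy)}{Wy}.
\]
We assume throughout that
\begin{equation}\label{eq:H}
Wy<0<Xy\quad\text{and}\quad 0<c_p^2<c_e^2\qquad\text{at }\bar Z.
\end{equation}

\begin{rmk}
In the model of Wilkins, $y=\frac43G_0(\log\tau-w)$ is the deviatoric stress, $G_0>0$ is the shear modulus and $P=p(\tau,e)-y$. Then $c_p^2=Pp_e-p_\tau$ and $c_e^2=c_p^2+4G_0/(3\tau)$. At a state with $y=0$, condition \eqref{eq:H} is just the hyperbolicity of the equation of state $p$. Kinematic hardening, work hardening, and a yield strength depending on pressure or temperature are described by other choices of $y(Z)$.
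\end{rmk}

We write $U=(v,Z)$ and $\B:=\{|Z-\bar Z|\le\eps\}$, and call a state \emph{admissible} if $|y(Z)|\le Y$. The constants $C$, and those in $O(\cdot)$, depend only on $P,y,\bar Z$, never on $Y$ or $\eps$. The radius $\eps$ will be reduced finitely many times, in terms of these constants.

An \emph{entropy} is a smooth function $\eta$ on $\B$ such that
\[
X\eta=0,\qquad \eta_e\ge0,\qquad\text{and}\qquad y\,W\eta\ge0\ \text{ on }\{|y|=Y\}.
\]
The physical entropy of a material with dissipative plastic flow has these properties.

\begin{defi}\label{def:sol}
A bounded function $U\in C^0([0,\infty);L^1_{loc}(\R))$ with values in $\R\times\B$ is an \emph{entropy solution} of \eqref{eq:sys} with datum $U_0$ if $U(\cdot,0)=U_0$ and:
\begin{enumerate}[i)]
\item the three conservation laws hold in the sense of distributions;
\item $\eta(Z)_t\ge0$ in the sense of distributions, for every entropy $\eta$;
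\item for almost every $x$, the function $U(x,\cdot)$ has a right-continuous representative of locally bounded variation, with $U(x,0)=U_0(x)$, which satisfies the flow rule.
\end{enumerate}
\end{defi}

\begin{rmk}
Condition ii) is meaningful also when no physical entropy is given. Suppose that $\{y=Y\}$ meets $\B$ at a point $Z_1$. On this hypersurface take a first integral $\eta$ of $X-(Xy/Wy)W$ with differential $de+P\,d\tau$ at $Z_1$, and extend it by $X\eta=0$. Then $W\eta=0$ on $\{y=Y\}$, and $X(W\eta)=(WP)\eta_e+(Xy)\eta_\chi>0$ near $Z_1$. Hence $W\eta\le0$ where $y\le Y$, and $\eta$ is an entropy. Together with its analogue for $-Y$, it imposes the usual entropy inequality on both elastic and plastic shocks.
\end{rmk}

\section{The Riemann problem}\label{S3}

In this section and the next, all given states are admissible and lie within $O(\eps)$ of $\bar Z$. Wave parameters and differences of velocities are $O(\eps)$.

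Through a state $Z_0$ pass the two surfaces
\[
\{w=w_0,\ \chi=\chi_0\}\qquad\text{and}\qquad\{y=y(Z_0),\ \chi-\chi_0=y(Z_0)(w-w_0)\}.
\]
By \eqref{eq:H}, both are graphs over $(\tau,e)$ that depend smoothly on $Z_0$. On each of them the conservation laws in \eqref{eq:sys} are those of a gas. We call these the \emph{elastic} and the \emph{plastic gas}; their sound speeds are $c_e$ and $c_p$.

Appendix \ref{A} constructs the wave of a gas which starts from a given state ahead and changes $\tau$ by $\ell$. It comes with a velocity increment $\Phi$, a number $\D\ge0$, and a profile along which $\tau$ is monotone and $de=-\sigma\,d\tau$, where $P-\sigma=O(\ell)$ and $(P-\sigma)\ell\ge0$. Thus, along the profile,
\begin{equation}\label{eq:profile}
\frac{dZ}{d\tau}=X+(P-\sigma)\partial_e+\frac{dw}{d\tau}\,W .
\end{equation}
By \eqref{eq:H}, $dy/d\tau>0$ in the elastic gas and $dw/d\tau>0$ in the plastic gas. Fix numbers
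\[
c_p(\bar Z)<\lambda_1<\lambda_2<c_e(\bar Z)<\Lambda/2 .
\]
For small $\eps$, plastic waves have absolute speeds in $(0,\lambda_1)$, and elastic waves in $(\lambda_2,\Lambda/2)$. We also introduce the smooth positive functions
\[
\gamma:=\frac{c_e^2}{Xy},\qquad a:=\frac{\gamma}{c_e},\qquad b:=\frac{\gamma}{c_p},\qquad \kappa:=\frac{b-a}{2}.
\]

Given $Z$ and $\alpha$, let $\xi,\zeta$ be evaluated at $(\alpha,y(Z))$. The \emph{wave with parameter $\alpha$ from $Z$} consists of two parts. The first is the elastic wave from $Z$ that changes $y$ by $\xi$; call $Z'$ its end state. The second is the plastic wave from $Z'$ with $\ell=\zeta\gamma(Z')/c_p^2(Z')$. The first part is well defined: by Lemma \ref{lem:gas}\,ii), the increment of $y$ is $\ell$ times a positive Lipschitz function of $(\ell,Z)$, so $\ell$ is $\xi$ times a Lipschitz function of $(\xi,Z)$.

We denote by $T_\alpha Z$ the state behind the wave, and by $\Phi(\alpha,Z)$, $\D(\alpha,Z)$ the sums over the two parts. The sign of $\Phi$ is that of $\alpha$. The velocity behind the wave is $v-\Phi$ if the wave moves forward, and $v+\Phi$ if it moves backward. By construction
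\[
y(T_\alpha Z)=\Pi(y(Z)+\alpha),
\]
and a jump from $Z$ to $T_\alpha Z$ satisfies the flow rule. By \eqref{eq:profile}, every entropy is nondecreasing along the profile.

Now fix a state $Z_*$ and a radius $\rho=O(\eps)$, and mark by a star the values at $Z_*$. A \emph{remainder} is a function $r(\alpha,Z)$, defined for $|\alpha|\le\rho$ and admissible $Z$ with $|Z-Z_*|\le\rho$, such that $r(0,Z)=0$ and $\Lip r\le C\rho$. Set
\begin{equation}\label{eq:phi}
\phi(\alpha,y):=a_*\xi+b_*\zeta=b_*\alpha-2\kappa_*\,\xi(\alpha,y),\qquad E(Z):=(e+P_*\tau,\ \chi-y_*w).
\end{equation}

\begin{lem}\label{lem:exp}
The map $(\alpha,Z)\mapsto T_\alpha Z$ is $C$-Lipschitz. With $\phi=\phi(\alpha,y(Z))$, the following functions are remainders:
\[
P(T_\alpha Z)-P(Z)+\gamma_*\alpha,\qquad E(T_\alpha Z)-E(Z),\qquad \D,\qquad \Phi-\phi,\qquad |\Phi|-|\phi| .
\]
\end{lem}
\begin{proof}
By Lemma \ref{lem:gas}\,ii), $T_\alpha Z-Z$ and the first four functions have the form $\xi A_1+\zeta A_2$, with $A_i$ Lipschitz in $(\xi,\zeta,Z)$. For these four functions, the definitions of $\gamma,a,b$ and $E$ give $A_i(0,0,Z_*)=0$. So all the factors are $O(\rho)$ and $C$-Lipschitz. The last function is $\operatorname{sign}(\alpha)(\Phi-\phi)$, and multiplication by $\operatorname{sign}(\alpha)$ preserves remainders.
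\end{proof}

\begin{lem}\label{lem:merge}
If $\alpha\omega\ge0$, there exist $\tilde\alpha$ and $J\ge0$ such that
\begin{gather*}
|T_{\tilde\alpha}Z-T_\alpha T_\omega Z|+|\Phi(\tilde\alpha,Z)-\Phi(\omega,Z)-\Phi(\alpha,T_\omega Z)|\le CJ,\\
\D(\tilde\alpha,Z)-\D(\omega,Z)-\D(\alpha,T_\omega Z)\ge(1-C\eps)J .
\end{gather*}
\end{lem}
\begin{proof}
If the wave $\omega$ has a plastic part, the wave $\alpha$ is purely plastic, in the same gas. We then apply Lemma \ref{lem:gasmerge} to the two plastic waves.

Otherwise take $\tilde\alpha=\omega+\alpha$, and let $J$ be given by Lemma \ref{lem:gasmerge} for the two elastic waves. The merged elastic wave changes $y$ by $\xi(\tilde\alpha,y(Z))+O(J)$, so its $\ell$ differs by $O(J)$ from that of the elastic part of $\tilde\alpha$. The plastic parts of $\tilde\alpha$ and $\alpha$ have the same $\zeta$, and start from states at distance $O(J)$. These differences affect the end state and $\Phi$ by $O(J)$, and $\D$ by $O(\eps J)$.
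\end{proof}

We solve the Riemann problem with data $(U_l,U_r)$ by a backward wave $\beta$ from $Z_l$, a forward wave $\alpha$ from $Z_r$, and a standing jump between $Z^-:=T_\beta Z_l$ and $Z^+:=T_\alpha Z_r$. This is a weak solution if $P$ and $v$ are continuous at $x=0$, that is, if
\begin{equation}\label{eq:RP}
P(T_\beta Z_l)=P(T_\alpha Z_r),\qquad \Phi(\beta,Z_l)+\Phi(\alpha,Z_r)=v_r-v_l .
\end{equation}

\begin{prop}\label{prop:RP}
System \eqref{eq:RP} has a unique small solution $(\beta,\alpha)$, which is a $C$-Lipschitz function of $(U_l,U_r)$. A small pair which satisfies \eqref{eq:RP} up to an error of size $m$ is within $Cm$ of this solution.
\end{prop}
\begin{proof}
By Lemma \ref{lem:exp} with $Z_*=Z_l$, the system reads $L(\beta,\alpha)+r=(P_r-P_l,v_r-v_l)$, where $r$ vanishes for $\alpha=\beta=0$, $\Lip r\le C\eps$ and
\begin{equation}\label{eq:L}
L(\beta,\alpha):=\big(\gamma_*(\alpha-\beta),\ \phi(\beta,y_l)+\phi(\alpha,y_r)\big).
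\end{equation}
The slopes of $\phi(\cdot,y)$ are $a_*$ and $b_*$. Hence $L$ is a bijection of $\R^2$, and its inverse is $C$-Lipschitz, also in $y_l,y_r$. The contraction principle gives all the assertions.
\end{proof}

Let $[\,\cdot\,]$ and $\langle\,\cdot\,\rangle$ denote the jump and the mean of a function between $Z^-$ and $Z^+$. We measure the standing jump by
\[
S:=\langle\kappa\rangle\,\big|[y]\big|+\big|[e]+\langle P\rangle[\tau]\big|+\big|[\chi]-\langle y\rangle[w]\big|,
\]
and we count it once with each direction of propagation:
\begin{gather*}
V^+(U_l,U_r):=|\Phi(\alpha,Z_r)|+S,\qquad V^-(U_l,U_r):=|\Phi(\beta,Z_l)|+S,\\
\Sigma(U_l,U_r):=\D(\alpha,Z_r)+\D(\beta,Z_l).
\end{gather*}
The forms $dP$, $dy$, $de+P\,d\tau$, $d\chi-y\,dw$ are independent. Indeed, the common kernel of the last two is spanned by $X,W$, and $(XP)(Wy)-(WP)(Xy)=-c_p^2\,Wy\ne0$. Since $[P]=0$, it follows that $S$ is comparable with $|Z^+-Z^-|$, and
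\begin{equation}\label{eq:equiv}
C^{-1}|U_r-U_l|\le V^++V^-\le C|U_r-U_l|,\qquad 0\le\Sigma\le C\eps\,(V^++V^-).
\end{equation}
We call the pair $(U_l,U_r)$ a forward wave if $V^-=0$, and a backward wave if $V^+=0$. The reflection $(x,v)\mapsto(-x,-v)$ exchanges $V^+$ and $V^-$, so each statement below has a mirror version.

\begin{lem}\label{lem:split}
Let $U_m$ be the value of the solution of the Riemann problem at $x/t=\lambda>0$.
\begin{enumerate}[i)]
\item $(U_m,U_r)$ is a forward wave, and $A(U_l,U_r)=A(U_l,U_m)+A(U_m,U_r)$ for $A=V^+,V^-,\Sigma$.
\item For $q=y,w,\chi$, the value $q(Z_m)$ lies between $q(Z^+)$ and $q(Z_r)$. If $\lambda<\lambda_2$, then $y(Z_m)=y(Z^+)$. If $\lambda>\lambda_1$, then $(w_m,\chi_m)=(w_r,\chi_r)$.
\end{enumerate}
\end{lem}
\begin{proof}
In the elastic part $y$ is monotone and $w,\chi$ are constant. In the plastic part $y$ is constant and $w,\chi$ are monotone. This gives ii). Together with Lemma \ref{lem:gas}\,iii), it also shows that $U_m$ cuts the forward wave into a wave from $Z_r$ and a wave from $Z_m$, with additive $\Phi$ and $\D$. Then i) follows from the uniqueness in Proposition \ref{prop:RP}.
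\end{proof}

\section{Wave interactions}\label{S4}

We begin with the frozen model, in which all remainders are dropped. In the next two lemmas $0<a<b$ and $\kappa=(b-a)/2$ are constants, $\phi=b\alpha-2\kappa\xi$ as in \eqref{eq:phi}, and nothing needs to be small. The letters $f,g,j$ stand for a forward wave, a backward wave and the standing jump of $y$. Primes denote values after the interaction.

In the first lemma, a forward wave meets a backward wave and a standing jump.

\begin{lem}\label{lem:cross}
Let $y_1,y_3\in[-Y,Y]$, $y_0=\Pi(y_1+\alpha)$, $y_2=\Pi(y_1+\beta)$, and
\begin{align*}
f&=\phi(\alpha,y_1),& g&=\phi(\beta,y_1),& j&=y_3-y_2,\\
f'&=\phi(\alpha',y_3),& g'&=\phi(\beta',y_0),& j'&=\Pi(y_3+\alpha')-\Pi(y_0+\beta').
\end{align*}
If $\alpha'-\beta'=\alpha-\beta$ and $f'+g'=f+g$, then
\begin{equation}\label{eq:tri}
|f'|+\kappa|j'|\le|f|+\kappa|j|,\qquad |g'|+\kappa|j'|\le|g|+\kappa|j| .
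\end{equation}
\end{lem}
\begin{proof}
Both $f-g+2\kappa j$ and $f'-g'+2\kappa j'$ equal $b(\alpha-\beta)+2\kappa(y_3-y_0)$. Hence
\[
f'+\kappa j'=f+\kappa j,\qquad g'-\kappa j'=g-\kappa j .
\]
Since $\beta+\alpha'=\alpha+\beta'$, we can write $j'=\tilde\jmath+k_1-k_2$, where
\begin{gather*}
\tilde\jmath=\Pi(y_3+\alpha')-\Pi(y_2+\alpha'),\\
k_1=\Pi(y_2+\alpha')-\Pi(y_1+\beta+\alpha'),\qquad k_2=\Pi(y_0+\beta')-\Pi(y_1+\alpha+\beta').
\end{gather*}
The two identities become
\begin{equation}\label{eq:two}
f'+\kappa k_1=(f+\kappa k_2)+\kappa(j-\tilde\jmath),\qquad g'+\kappa k_2=(g+\kappa k_1)-\kappa(j-\tilde\jmath).
\end{equation}
The number $\tilde\jmath$ lies between $0$ and $j$. Lemma \ref{lem:play} gives $k_1f'\ge0$, $k_2f\le0$ and $\kappa|k_2|\le b|\zeta(\alpha,y_1)|\le|f|$. Taking absolute values in the first identity of \eqref{eq:two}, we get
\[
|f'|+\kappa|k_1|\le|f|-\kappa|k_2|+\kappa|j|-\kappa|\tilde\jmath|,
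\]
which implies the first inequality. The second follows in the same way from $k_2g'\ge0$, $k_1g\le0$ and $\kappa|k_1|\le|g|$.
\end{proof}

\begin{rmk}
Take $y_1=Y$, $j=0$ and small $\alpha>-\beta>0$. The collision creates the jump $j'=2a|\beta|/(a+b)$. Take instead $\beta=0$, $y_1<y_3=Y$ and small $\alpha>0$. Then $j$ decreases, and a wave $\beta'=-\alpha(b-a)/(b+a)$ is reflected. Both effects are of first order, and in both cases \eqref{eq:tri} holds with equality. So no weight other than $\kappa$ is possible in \eqref{eq:tri}.
\end{rmk}

In the second lemma, a forward wave overtakes another one of opposite sign.

\begin{lem}\label{lem:cancel}
Let $y_l,y_r\in[-Y,Y]$, $\alpha\omega<0$, $y_3=\Pi(y_r+\omega)$, $f_0=\phi(\omega,y_r)$, and
\begin{align*}
f&=\phi(\alpha,y_3),& g&=\phi(\beta,y_l),& j&=\Pi(y_3+\alpha)-\Pi(y_l+\beta),\\
f'&=\phi(\alpha',y_r),& g'&=\phi(\beta',y_l),& j'&=\Pi(y_r+\alpha')-\Pi(y_l+\beta').
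\end{align*}
Suppose that $\alpha'-\beta'=\omega+\alpha-\beta$ and $f'+g'=f_0+f+g$, and set $\delta=1-a/b$. Then there is $M\ge(a^2/b)\min(|\alpha|,|\omega|)$ such that
\[
|f'|+\kappa|j'|\le|f_0|+|f|+\kappa|j|-2M,\qquad |g'|+\kappa|j'|\le|g|+\kappa|j|+2\delta M .
\]
\end{lem}
\begin{proof}
By symmetry, let $\omega>0>\alpha$. Put $s=\beta'-\beta=\alpha'-\omega-\alpha$ and $d=g'-g$, so that $f'=f_0-|f|-d$. As in the previous proof, $f_0+f-g+2\kappa j=f'-g'+2\kappa j'$, whence $d=\kappa(j'-j)$.

By Lemma \ref{lem:play}, $k:=\Pi(y_r+\omega+\alpha)-\Pi(y_3+\alpha)$ satisfies $0\le k\le\zeta(\omega,y_r)\le f_0/b$. Moreover $f_0+f=\phi(\omega+\alpha,y_r)+2\kappa k$, and therefore
\[
\big(\phi(\omega+\alpha+s,y_r)-\phi(\omega+\alpha,y_r)\big)+d=2\kappa k .
\]
Both terms on the left have the sign of $s$ and modulus at least $a|s|$. Thus
\[
s\ge0,\qquad d\ge0,\qquad as+d\le\delta f_0 .
\]
Next, $0<|f|\le f_0-f'\le b(\omega-\alpha')=b(|\alpha|-s)$ and $a|\alpha|\le|f|$, which give $as\le\delta|f|$. Set $M=\min(|f|,f_0-d)$. Since $f_0-d\ge(a/b)f_0$, it has the stated lower bound. The inequalities just proved give $as\le\delta M$.

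The first assertion follows from $|f'|=(f_0-d)+|f|-2M$ and $\kappa|j'|\le\kappa|j|+d$. For the second, suppose first that $y_l+\beta'\ge Y$. Then $j\le j'\le0$, so $\kappa|j'|=\kappa|j|-d$, while $|g'|\le|g|+d$. Suppose now that $y_l+\beta'<Y$. Then the positive parts of $g$ and $g'$ are those of $a\beta$ and $a\beta'$, so $|g'|-|g|\le2as-d$. In both cases $|g'|+\kappa|j'|\le|g|+\kappa|j|+2as$.
\end{proof}

We return to the nonlinear system. From now on $\delta:=1-c_p(\bar Z)/c_e(\bar Z)\in(0,1)$.

\begin{prop}\label{prop:int}
Let $(U_0,U_1)$ be a forward wave and let $U_4$ be a further state. Put
\[
D:=V^+(U_0,U_1)\,V^-(U_1,U_4),\qquad \Delta A:=A(U_0,U_4)-A(U_0,U_1)-A(U_1,U_4).
\]
Then there exist $J,M\ge0$ such that
\begin{equation}\label{eq:int}
\begin{aligned}
\Delta V^+&\le C(D+J)-(2-C\eps)M,\\
\Delta V^-&\le C(D+J)+(2\delta+C\eps)M,\\
\Delta\Sigma&\ge \tfrac12J-CD-C\eps M .
\end{aligned}
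\end{equation}
\end{prop}
\begin{proof}
Let $U_2,U_3$ be the states on the left and on the right of the standing jump of $(U_1,U_4)$. Then $(U_3,U_4)$ is a forward wave, and $A(U_1,U_4)=A(U_1,U_3)+A(U_3,U_4)$ for $A=V^\pm,\Sigma$. From the sequence $U_0,U_1,U_3,U_4$ we remove first $U_1$ and then $U_3$.

\textbf{Step 1: removal of $U_1$.} Let $Z_0=T_\alpha Z_1$, $Z_2=T_\beta Z_1$ and $\mu=V^-(U_1,U_3)$, so that $|\beta|+|Z_3-Z_2|+|U_3-U_1|\le C\mu$. We use Lemma \ref{lem:exp} with $Z_*=Z_1$ and $\rho=C(|\alpha|+\mu)$. For $m=\min(|\alpha|,\mu)$ we have $\rho m\le CD$.

Let $\beta',\alpha',Z^\pm$ describe the solution of $(U_0,U_3)$. By Proposition \ref{prop:RP}, comparison with the problems $(U_1,U_3)$ and $(U_0,U_1)$ gives, respectively,
\begin{equation}\label{eq:comp}
\begin{aligned}
|\alpha'|+|\beta'-\beta|+|Z^--Z_2|+|Z^+-Z_3|&\le C|\alpha|,\\
|\alpha'-\alpha|+|\beta'|+|Z^+-Z^-|&\le C\mu .
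\end{aligned}
\end{equation}
It follows that every remainder satisfies
\begin{equation}\label{eq:rem}
r(\alpha',Z_3)-r(\alpha,Z_1)=O(\rho m),\qquad r(\beta',Z_0)-r(\beta,Z_1)=O(\rho m).
\end{equation}
Indeed, the first difference is $O(\rho\mu)$ by the Lipschitz bound, and each of its terms is $O(\rho|\alpha|)$. For the second, the roles of $\mu$ and $|\alpha|$ are exchanged.

Define $f,g,j,f',g',j'$ as in Lemma \ref{lem:cross}, with $y_i=y(Z_i)$ and the constants $a_*,b_*$. Note that $j$ and $j'$ are the exact values of $[y]$ before and after the interaction. By \eqref{eq:RP}, \eqref{eq:rem} and Lemma \ref{lem:exp}, the following hold up to errors $O(D)$:
\begin{enumerate}[(a)]
\item $\alpha'-\beta'=\alpha-\beta$ and $f'+g'=f+g$;
\item the strengths $|\Phi|$ of the forward and backward waves change by $|f'|-|f|$ and $|g'|-|g|$;
\item $\Sigma$ and $[E]$ do not change.
\end{enumerate}
To pass from $\kappa_*|[y]|$ and $[E]$ to the quantities that define $S$, we must add the products
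\begin{equation}\label{eq:prod}
(\langle\kappa\rangle-\kappa_*)\,|[y]|,\qquad(\langle P\rangle-P_*)\,[\tau],\qquad(y_*-\langle y\rangle)\,[w].
\end{equation}
By \eqref{eq:comp}, each first factor is $O(\rho)$ and changes by $O(|\alpha|)$, and each second factor is $O(\mu)$ and changes by $O(m)$. So the products change by $O(D)$, and $S$ changes by $\kappa_*(|j'|-|j|)+O(D)$.

Since the map \eqref{eq:L} has a Lipschitz inverse, we can make (a) exact by moving $(\beta',\alpha')$ by $O(D)$. This moves $f',g',j'$ by $O(D)$. Lemma \ref{lem:cross} now shows that $V^+$ and $V^-$ increase by at most $CD$. By (c), $\Sigma$ changes by $O(D)$.

\textbf{Step 2: removal of $U_3$.} Now let $(\beta,\alpha)$ be the solution of $(U_0,U_3)$, let $Z_3=T_\omega Z_4$, and let $(\beta',\alpha')$ be the solution of $(U_0,U_4)$.

\emph{Case $\alpha\omega\ge0$.} Take $M=0$, and $\tilde\alpha,J$ from Lemma \ref{lem:merge}. The pair $(\beta,\tilde\alpha)$ satisfies \eqref{eq:RP} for $(U_0,U_4)$ up to $O(J)$, so $|\beta'-\beta|+|\alpha'-\tilde\alpha|\le CJ$. Hence $V^\pm$ change by $O(J)$. Since $\Lip\D\le C\eps$, the quantity $\Sigma$ increases by at least $(1-C\eps)J\ge J/2$.

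\emph{Case $\alpha\omega<0$.} Take $J=0$, $Z_*=Z_4$, $\rho=C\eps$ and $m=\min(|\alpha|,|\omega|)$. The pair $(\beta,\omega+\alpha)$ satisfies \eqref{eq:RP} up to $O(m)$, because $T$ and $\Phi$ are Lipschitz. Thus $|\beta'-\beta|+|\alpha'-\omega-\alpha|\le Cm$, and $Z^\pm$ move by $O(m)$. Comparing $\alpha'$ with the larger of the waves $\alpha,\omega$, we get for every remainder
\[
r(\alpha',Z_4)-r(\omega,Z_4)-r(\alpha,Z_3)=O(\eps m),\qquad r(\beta',Z_0)-r(\beta,Z_0)=O(\eps m).
\]
The products \eqref{eq:prod} also change by $O(\eps m)$. So the argument of Step 1 applies, with Lemma \ref{lem:cancel} in place of Lemma \ref{lem:cross} and with errors $O(\eps m)=O(\eps M)$. Since $1-a_*/b_*=\delta+O(\eps)$, we obtain the terms containing $M$ in \eqref{eq:int}.

Adding the two steps concludes the proof.
\end{proof}

\section{The Cauchy problem with BV initial data}\label{S5}

Let $U_0=(v_0,Z_0)$ be right-continuous, with admissible values, and suppose that
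\begin{equation}\label{eq:small}
\|Z_0-\bar Z\|_\infty+\Var U_0\le\eps_0 .
\end{equation}
Let $h$ run through the negative powers of $2$, and set $t_n=nh/\Lambda$. Put $U^0_i=U_0(ih)$ for $|i|\le h^{-2}$, extended constantly beyond these indices. Given a sequence $\theta_n\in(0,1)$, we define $U^{n+1}_i$ as follows. If $\theta_n\le1/2$, it is the value of the solution of $(U^n_{i-1},U^n_i)$ at $x/t=\theta_n\Lambda$. Otherwise it is the value of the solution of $(U^n_i,U^n_{i+1})$ at $x/t=(\theta_n-1)\Lambda$. Finally, $U^h:=U^n_i$ on $[ih,(i+1)h)\times[t_n,t_{n+1})$.

In both cases $Z^{n+1}_i=T_\alpha Z^n_i$ for some $\alpha$. Hence $U^h(x,\cdot)$ satisfies the flow rule exactly, for every $x$.

\begin{lem}\label{lem:scheme}
If $\eps_0$ is small enough, independently of $Y$, the scheme is defined for all $n$, all the wave profiles stay in $\B$, and:
\begin{enumerate}[i)]
\item $\sum_i|U^n_{i+1}-U^n_i|+\sum_i|U^{n+1}_i-U^n_i|\le C\Var U_0$;
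\item there are numbers $N^n_i\in[0,C]$, nonincreasing in $i$ and in $n$, such that
\[
N^n_{i-1}-N^n_i=V^-(U^n_{i-1},U^n_i),
\]
and $|U^{n+1}_i-U^n_i|\le C(N^n_i-N^{n+1}_i)$ whenever $\theta_n>1/2$.
\end{enumerate}
\end{lem}
\begin{proof}
For a sequence of states with finitely many jumps, let $V^\pm_i$ and $\Sigma_i$ refer to the $i$-th pair of consecutive states. Set
\[
V=\sum_i(V_i^++V_i^-),\qquad G=V+K_1\sum_{i<l}V^+_iV^-_l-K_2\sum_i\Sigma_i,
\]
where $K_2=8C+2$ and $K_1=4C+K_2C+1$, with $C$ from \eqref{eq:int}. By \eqref{eq:equiv}, for small $\eps$ we have $V/2\le G\le V+K_1V^2$.

Suppose that $\theta_n\le1/2$; the other case is the mirror image. First insert each $U^{n+1}_i$ between $U^n_{i-1}$ and $U^n_i$. By Lemma \ref{lem:split}, this does not change $G$, because the right-hand one of the two new pairs has $V^-=0$. Then delete the states $U^n_i$ one at a time. The pair $(U^{n+1}_i,U^n_i)$ is a forward wave, so Proposition \ref{prop:int} applies to each deletion. Let $R^-$ be the sum of $V^-$ to the right of the two pairs involved, and $R^+$ the sum of $V^+$ to their left. Then
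\[
\Delta G=(1+K_1R^-)\Delta V^++(1+K_1R^+)\Delta V^--K_1D-K_2\Delta\Sigma .
\]
If $K_1V\le(1-\delta)/4$ and $\eps$ is small, \eqref{eq:int} and the choice of $K_1,K_2$ give
\begin{equation}\label{eq:G}
\Delta G\le-D-J-(1-\delta)M .
\end{equation}
By induction, $V\le2G\le C\Var U_0$ for all the sequences that occur, provided $\eps_0$ is small. The leftmost state never changes, so all states and profiles stay within $C\eps_0\le\eps$ of $\bar Z$. This proves i).

By \eqref{eq:int} and \eqref{eq:G}, there is a constant $K_3$ such that $\Delta V^\pm\le-K_3\Delta G$ at each deletion. Let $G^n$ be the value of $G$ at level $n$, and set
\[
N^n_i:=\sum_{l\ge i}V^-(U^n_l,U^n_{l+1})+K_3G^n .
\]
After the insertions, the sum of $V^-$ to the right of $U^{n+1}_i$, plus $K_3G$, equals $N^n_i$ if $\theta_n\le1/2$. It equals $N^n_i-V^-(U^n_i,U^{n+1}_i)$ if $\theta_n>1/2$, and in this case $(U^n_i,U^{n+1}_i)$ is a backward wave. The deletions do not increase this quantity, and they turn it into $N^{n+1}_i$. This proves ii).
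\end{proof}

\begin{teo}\label{teo:main}
Assume \eqref{eq:H}. There are $\eps,\eps_0,C>0$, depending only on $P$, $y$ and $\bar Z$, with the following property. For every $Y>0$ and every $U_0$ satisfying $|y(Z_0)|\le Y$ and \eqref{eq:small}, system \eqref{eq:sys} has a global entropy solution in the sense of Definition \ref{def:sol}. For all $t,t'\ge0$,
\begin{equation}\label{eq:bounds}
\Var U(\cdot,t)\le C\Var U_0,\qquad \|U(\cdot,t)-U(\cdot,t')\|_{L^1(\R)}\le C|t-t'|\Var U_0 .
\end{equation}
Moreover, for almost every $x$, each jump of $U(x,\cdot)$ is either elastic, that is, $w$ and $\chi$ do not jump, or plastic, that is, $y$ has the same value $\pm Y$ on both sides.
\end{teo}
\begin{proof}
The choice of $\theta_n$ is made as in \cite{Gl}. On each strip $t_n\le t<t_{n+1}$, let $\tilde U^h$ be obtained by placing side by side the solutions of the Riemann problems at level $n$. They do not overlap, since all speeds are below $\Lambda/2$. In each open strip $\tilde U^h$ satisfies conditions i) and ii) of Definition \ref{def:sol}, and $\|\tilde U^h(\cdot,t)-U^h(\cdot,t)\|_{L^1}\le Ch$. On the half-plane, the errors in the weak formulations have the form
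\[
\mathcal E^h(\Psi,\varphi)=\sum_{n\ge0}\int_\R\Big(\Psi(U^h(x,t_{n+1}))-\Psi(\tilde U^h(x,t_{n+1}-))\Big)\varphi(x,t_{n+1})\,dx,
\]
where $\Psi$ is a conserved quantity or an entropy, and $\varphi$ is a test function.

Take the $\theta_n$ independent and uniformly distributed, and fix $\Psi,\varphi$ of class $C^1$. Replacing $\varphi$ by its value at the left end of each cell changes $\mathcal E^h$ by $O(h)$, with a constant depending on $\Psi,\varphi$. After this change there are $O(1/h)$ nonzero terms, each of size $O(h)$. The $n$-th term has mean zero given $\theta_0,\dots,\theta_{n-1}$, because $U^{n+1}_i=\tilde U^h((i+\theta_n)h,t_{n+1}-)$. Hence the mean of $|\mathcal E^h|^2$ is $O(h)$. As $h$ is dyadic, $\mathcal E^h\to0$ almost surely. For a fixed support, $|\mathcal E^h|$ is bounded by a multiple of $\Lip\Psi\,\|\varphi\|_\infty$, so by density this holds for all $\Psi,\varphi$ at once. By the law of large numbers we also have, almost surely,
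\begin{equation}\label{eq:lln}
h\,\#\{n:\ t_n\le t,\ \theta_n\Lambda\in I\}\to|I|\,t\qquad\text{locally uniformly in }t,
\end{equation}
for every interval $I\subset[0,\Lambda]$. We fix a sequence $(\theta_n)$ with both properties.

By Lemma \ref{lem:scheme}\,i) and Helly's theorem, a subsequence of $U^h$ converges to a function $U$, in $L^1_{loc}(\R)$ for every $t$ and almost everywhere in the half-plane. The limit has admissible values, takes the datum $U_0$, and satisfies \eqref{eq:bounds} and conditions i), ii). Condition iii) and the assertion on the jumps are proved in Proposition \ref{prop:flow} below.
\end{proof}

\begin{rmk}
The uniformity in $Y$ gives the hydrodynamic limit. Let $y(\bar Z)=0$ and $Y\to0$, with data that satisfy the hypotheses and converge in $L^1_{loc}$. By \eqref{eq:bounds}, a subsequence of the solutions converges in $L^1_{loc}$. In the limit $y=0$ and $\chi_t=0$. So the limit is a weak solution of the Euler equations whose pressure is the restriction of $P$ to $\{y=0\}$. For the model of Wilkins this pressure is $p(\tau,e)$.
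\end{rmk}

\section{The hysteresis relation in the limit}\label{S6}

We keep the subsequence chosen above, and write $q^h=q(Z^h)$ for $q=y,w,\chi$. Along a moving curve we shall prove that
\begin{equation}\label{eq:osc}
\lim_{r\to0}\ \limsup_{h\to0}\ \osc_{B_r(x_0,t_0)}q^h=0,
\end{equation}
either for $y$ or for $w$ and $\chi$. The reason is that only fast waves carry $y$, and only slow waves carry $w$ and $\chi$.

\begin{lem}\label{lem:osc}
Let $\Gamma=\{x=\psi(t)\}$ be a $C^1$ curve in $\{t>0\}$ with $\psi'\ne0$. Along a subsequence depending on $\Gamma$, the following holds at $\mathcal H^1$-almost every $(x_0,t_0)\in\Gamma$. If $|\psi'(t_0)|<\lambda_2$, then \eqref{eq:osc} holds for $q=y$. If $|\psi'(t_0)|>\lambda_1$, it holds for $q=w$ and $q=\chi$.
\end{lem}
\begin{proof}
By reflection we may assume $\psi'>0$. Let $N^h$ be the step function with the values $N^n_i$ of Lemma \ref{lem:scheme}.

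\textbf{Step 1: a maximum principle.} Put $u^n_i=\pm q(Z^n_i)+KN^n_i$, with $K$ a large constant. If $\theta_n>1/2$, Lemma \ref{lem:scheme}\,ii) gives $u^{n+1}_i\le u^n_i$. If $\theta_n\le1/2$, the state $Z^+$ of the problem $(U^n_{i-1},U^n_i)$ satisfies
\[
|q(Z^+)-q(Z^n_{i-1})|\le KV^-(U^n_{i-1},U^n_i)\le K(N^n_{i-1}-N^{n+1}_i).
\]
By Lemma \ref{lem:split}\,ii), we conclude that in all cases $u^{n+1}_i\le\max(u^n_{i-1},u^n_i)$, and that
\[
u^{n+1}_i\le u^n_{i-1}\ \ \text{if }q=y,\ \theta_n\Lambda<\lambda_2;\qquad
u^{n+1}_i\le u^n_i\ \ \text{if }q\in\{w,\chi\},\ \theta_n\Lambda>\lambda_1 .
\]
Let $I=[\lambda_2,\Lambda]$ if $q=y$, and $I=[0,\lambda_1]$ otherwise. We iterate these inequalities and use \eqref{eq:lln}. For each sign, each $(x,t)$ and each $t'<t$, we find a point $x'$ such that
\begin{equation}\label{eq:max}
\begin{gathered}
\pm q^h(x,t)\le\pm q^h(x',t')+K\big(N^h(x',t')-N^h(x,t)\big),\\
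\operatorname{dist}\big(x-x',(t-t')I\big)=o(1)\quad\text{as }h\to0,
\end{gathered}
\end{equation}
uniformly for bounded $t$.

\textbf{Step 2: choice of the point.} The functions $t\mapsto N^h(\psi(t),t)$ are monotone and bounded. Along a subsequence they converge everywhere to a monotone function. Let $t_0$ be a continuity point of the limit. For $t'<t_0<t''$, the oscillation of $N^h$ on $[\psi(t'),\psi(t'')]\times[t',t'']$ equals $N^h(\psi(t'),t')-N^h(\psi(t''),t'')$, by monotonicity in both variables. Hence \eqref{eq:osc} holds for $N^h$.

We may also assume that the measures $|\partial_xU^h|$ converge weakly to a Radon measure $\nu$ on the half-plane. A Radon measure which vanishes on a Borel set has zero one-dimensional density at $\mathcal H^1$-almost every point of that set \cite[Theorem 2.56]{AFP}. So we may suppose that $\nu(B_r(x_0,t_0)\setminus\Gamma)=o(r)$.

\textbf{Step 3: conclusion.} By hypothesis $\psi'(t_0)\notin I$. Take a compact interval $I'$ which contains $I$ in its interior and does not contain $\psi'(t_0)$. For small $r$ the compact set
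\[
A_r=\{(x',t'):\ r\le t_0-t'\le2r,\ \ x_0-x'\in(t_0-t')I'\}
\]
does not meet $\Gamma$, so $\limsup_h|\partial_xU^h|(A_r)\le\nu(A_r)=o(r)$. For each $h$, choose a time $t'\in[t_0-2r,t_0-r]$ at which the variation of $U^h$ on the section of $A_r$ is at most $|\partial_xU^h|(A_r)/r$. If $r'/r$ and $h$ are small and $(x,t)\in B_{r'}(x_0,t_0)$, the points $x'$ of \eqref{eq:max} lie in this section. Therefore
\[
\limsup_{h\to0}\osc_{B_{r'}(x_0,t_0)}q^h\le C\,\frac{\nu(A_r)}{r}+2K\limsup_{h\to0}\osc_{B_{Cr}(x_0,t_0)}N^h,
\]
and the right-hand side tends to $0$ with $r$.
\end{proof}

\begin{prop}\label{prop:flow}
The limit $U$ satisfies condition iii) of Definition \ref{def:sol}. For almost every $x$, the function $y(x,\cdot)$ is continuous and equal to $\pm Y$ at each time at which $w(x,\cdot)$ or $\chi(x,\cdot)$ jumps.
\end{prop}
\begin{proof}
Fix $T>0$. By Lemma \ref{lem:scheme}\,i), the integrals $\int_\R\Var_{[0,T]}U^h(x,\cdot)\,dx$ are bounded. For almost every $x$ we have $U^h(x,\cdot)\to U(x,\cdot)$ almost everywhere. By Fatou's lemma, we may also assume that a subsequence of $|\partial_tU^h(x,\cdot)|$, depending on $x$, converges weakly to a finite measure $\nu_x$ on $[0,T]$. Thus $U(x,\cdot)$ has a right-continuous $BV$ representative. By \eqref{eq:bounds}, $U(x,0)=U_0(x)$ for almost every $x$.

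Call $t_0\in(0,T)$ \emph{good} if, along some subsequence,
\[
\lim_{r\to0}\ \limsup_{h\to0}\ \osc_{(t_0-r,t_0+r)}y^h(x,\cdot)=0 .
\]
Every time which is not an atom of $\nu_x$ is good, and $y(x,\cdot)$ is continuous at good times. Let $O_\pm$ be the largest open subset of $(0,T)$ on which $\pm dw\ge0$ and $d\chi=\pm Y\,dw$. Suppose that $t_0$ is good and $y(x,t_0)>-Y$. Then $y^h(x,\cdot)>-Y$ on a fixed neighbourhood of $t_0$, for small $h$ in the subsequence. There, by the flow rule for $U^h$, the function $w^h$ is nondecreasing and $\chi^h-Yw^h$ is constant. Hence $t_0\in O_+$. Likewise, a good time with $y(x,t_0)<Y$ belongs to $O_-$. All good times therefore lie in the Borel set
\[
\big(O_+\cup\{y=-Y\}\big)\cap\big(O_-\cup\{y=Y\}\big),
\]
on which \eqref{eq:flow} holds. Its complement is countable. To finish, it is enough to show that, for almost every $x$, every jump time of $w(x,\cdot)$ or $\chi(x,\cdot)$ is good.

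By \eqref{eq:bounds}, $U$ is locally $BV$ in the half-plane. Its jump set $J_U$ is covered, up to an $\mathcal H^1$-null set, by countably many $C^1$ curves. Moreover, for almost every $x$, each jump time $t_0$ of $U(x,\cdot)$ satisfies $(x,t_0)\in J_U$ \cite[Theorems 3.78 and 3.108]{AFP}. The points of these curves with tangent parallel to the $t$-axis project onto a null set of values of $x$. Those with tangent parallel to the $x$-axis project onto a null set of times. By \eqref{eq:bounds} the latter carry no mass of $|\partial_tU|$, so they meet $J_U$ in an $\mathcal H^1$-null set. The remaining points lie on countably many curves as in Lemma \ref{lem:osc}.

Consequently, for almost every $x$, the conclusion of Lemma \ref{lem:osc} holds at $(x,t_0)$ for every jump time $t_0$. If $w$ or $\chi$ jumps there, \eqref{eq:osc} cannot hold for both of them. Then $|\psi'(t_0)|\le\lambda_1<\lambda_2$, so \eqref{eq:osc} holds for $y$, and $t_0$ is good.
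\end{proof}

\appendix
\section{Waves in a gas with a general pressure law}\label{A}

Consider the conservation laws in \eqref{eq:sys} with a smooth pressure $p(\tau,e)$, near a state where $c^2:=pp_e-p_\tau>0$. The pressure may depend smoothly on parameters.

Let $\hat F$ denote the least concave majorant of $F\in C^1([0,1])$. It agrees with $F$ at $0$ and $1$, and it is affine on each component of $\{\hat F>F\}$. On $(0,1)$ we have
\[
\hat F'(s)=\inf_{s_1<s}\ \sup_{s_2>s}\frac{F(s_2)-F(s_1)}{s_2-s_1}.
\]
The map $F\mapsto\hat F$ increases neither the uniform distance between two functions nor the uniform distance between their derivatives, and $\Lip\hat F'\le\Lip F'$.

Fix a state $(\tau_0,e_0)$, with pressure $p_0$, and a small $\ell$. For a Lipschitz function $H$ on $[0,1]$ with $H(0)=0$, set
\begin{gather*}
\tau(s)=\tau_0+\ell s,\qquad \sigma(s)=p_0-\ell H(s),\qquad e(s)=e_0-\ell\int_0^s\sigma,\\
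\K[H](s)=\int_0^s\big(\sigma\,p_e(\tau,e)-p_\tau(\tau,e)\big).
\end{gather*}
Then $p(\tau(s),e(s))=p_0-\ell\,\K[H](s)$. For functions whose Lipschitz constant is below a fixed large bound, we have $\K[H]'=c^2(\tau_0,e_0)+O(\ell)$ and
\begin{equation}\label{eq:K}
\begin{gathered}
\Lip\K[H]'\le C|\ell|,\qquad \|\K[H]'-\K[\tilde H]'\|_\infty\le C|\ell|\,\|H-\tilde H\|_\infty,\\
\|\K[H]-\K[\tilde H]\|_\infty\le C|\ell|\,\|H-\tilde H\|_{L^1}.
\end{gathered}
\end{equation}
Hence $F\mapsto\K[\hat F]$ is a contraction for the norm $\|F'\|_\infty$. Let $F$ be its fixed point. The \emph{profile} of the wave is $(\tau,e,\sigma)$ with $H=\hat F$. Along it $p-\sigma=\ell(\hat F-F)$. We set
\[
\lambda(s)=\sqrt{\hat F'(s)},\qquad \Phi=\ell\int_0^1\lambda,\qquad \D=\ell^2\int_0^1(\hat F-F).
\]

\begin{lem}\label{lem:gas}
\begin{enumerate}[i)]
\item Let $v(s)=v_0-\ell\int_0^s\lambda$. Evaluated at $s=|\{\lambda>x/t\}|$, the functions $\tau,v,e$ form a weak solution, with speeds $c+O(\ell)$. This is the forward wave; the backward wave is its mirror image.
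\item The increment of a smooth function $\psi$ across the wave, $\Phi$ and $\D$ are each equal to $\ell$ times a Lipschitz function of $\ell,\tau_0,e_0$ and the parameters. At $\ell=0$ these functions equal $\psi_\tau-p\psi_e$, $c$ and $0$.
\item Every value taken by the solution in i) cuts the wave into two waves, and $\Phi$ and $\D$ are additive.
\end{enumerate}
\end{lem}
\begin{proof}
The vectors $\mathbf u=(\tau,v,e+v^2/2)$ and $\mathbf f=(-v,\sigma,\sigma v)$ satisfy $\mathbf f'(s)=\lambda(s)\mathbf u'(s)$. Since $\lambda$ is nonincreasing,
\[
\mathbf u(x,t)=\mathbf u(0)+\int_0^1\mathbf u'(s)\,\mathbf 1_{\{x<\lambda(s)t\}}\,ds,
\]
and similarly for $\mathbf f$. Thus $\mathbf u_t+\mathbf f_x=0$. The function $\lambda$ is locally constant on $\{\hat F>F\}$, so $\hat F=F$ and $\sigma=p$ at $s=|\{\lambda>x/t\}|$. This proves i).

The fixed point depends in a Lipschitz way on the data, in the norm $\|F'\|_\infty$, and the increment of $\psi$ is $\ell\int_0^1(\psi_\tau-\sigma\psi_e)$. This gives ii). Finally, if $\hat F(s)=F(s)$, then $\hat F$ is also the least concave majorant of $F$ on $[0,s]$ and on $[s,1]$. After rescaling, iii) follows from the uniqueness of the fixed point.
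\end{proof}

\begin{lem}\label{lem:gasmerge}
Let a wave $\ell_1$ be followed by a wave $\ell_2$, with $\ell_1\ell_2\ge0$. Compare them with the single wave $\ell=\ell_1+\ell_2$ from the same initial state. There is $J\ge0$ such that the end states differ by $O(J)$, and
\[
|\Phi-\Phi_1-\Phi_2|\le CJ,\qquad \D-\D_1-\D_2\ge(1-C|\ell|)J .
\]
\end{lem}
\begin{proof}
We may assume $s_0:=\ell_1/\ell\in(0,1)$. After rescaling, the two consecutive profiles are described by a pair $F_1=\K[H]$, where $H$ is the least concave majorant of $F_1$ on $[0,s_0]$ and on $[s_0,1]$ separately. Moreover $\Phi_1+\Phi_2=\ell\int\sqrt{H'}$ and $\D_1+\D_2=\ell^2\int(H-F_1)$. Set
\[
d=\hat F_1-H\ge0,\qquad A=\int_0^1d,\qquad J=\ell^2A .
\]
By \eqref{eq:K}, $\|F-F_1\|_\infty\le C|\ell|(\|F-F_1\|_\infty+A)$. Hence $F-F_1$ and $\hat F-\hat F_1$ are uniformly $O(|\ell|A)$. This gives the estimate for $\D$. The final volumes agree, and the final energies differ by $\ell^2\int(\hat F-H)=O(J)$.

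For the velocity we write
\[
\Phi-\Phi_1-\Phi_2=\ell\int_0^1k\,(\hat F-H)',\qquad k=\Big(\sqrt{\hat F'}+\sqrt{H'}\Big)^{-1}.
\]
The function $k$ is $C|\ell|$-Lipschitz on each side of $s_0$. Let $l_\pm\ge0$ be the lengths of the largest intervals $[s_0-l_-,s_0]$ and $[s_0,s_0+l_+]$ on which $H$ is affine. We have $H=F_1$ at their ends, so
\[
|H'(s_0\pm)-F_1'(s_0)|\le C|\ell|\,l_\pm .
\]
This is true also if $l_\pm=0$, since contact points then accumulate at $s_0$ from that side. So the jump of $k$ at $s_0$ is at most $C|\ell|(l_-+l_+)$. On the two intervals $d$ is concave and nonnegative, whence $(l_-+l_+)\,d(s_0)\le2A$. We integrate by parts, using $\hat F-H=d+O(|\ell|A)$ and $d(0)=d(1)=0$, and obtain
\[
\left|\int_0^1k\,(\hat F-H)'\right|\le C|\ell|A+C|\ell|(l_-+l_+)\,d(s_0)\le C|\ell|A .
\]
Multiplying by $|\ell|$ gives the estimate for $\Phi$.
\end{proof}

\end{document}
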